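\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\DeclareMathOperator{\dist}{dist}

\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\begin{document}

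\title[The reverse H\"older inequality for $\calA_\pp$ weights]
{A short proof of the reverse H\"older inequality\\ for $\calA_\pp$ weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the reverse H\"older inequality of Cruz-Uribe and Penrod for the variable exponent weights $\calA_\pp$. The proof applies the classical inequality twice: inside cubes of side length at most one, and then to a step function. It also improves the original estimates. The exponent can be taken to be $r=1+c[w]_{\calA_\pp}^{-p_+}$, and the constant does not depend on the weight. As a consequence, we confirm their conjecture that the constant can be made to tend to $1$ as $r\to1$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the reverse H\"older inequality for Muckenhoupt weights on variable Lebesgue spaces. We begin with some background. Muckenhoupt~\cite{Muck} introduced the class $A_p$ to characterize the weighted norm inequalities for the maximal operator. Coifman and Fefferman~\cite{CF} built their treatment of these weights on the fact that each $v\in A_p$ satisfies
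\[ \dashint_Q v(x)^r\,dx\le C\left(\dashint_Q v(x)\,dx\right)^r \]
for some $r>1$ and all cubes $Q$. One may take $C=2$ and $r-1$ a small multiple of $[v]_{A_p}^{-1}$. See~\cite[Theorem~3.2]{CU}, and see~\cite{HP,HPR} for sharper results in terms of the $A_\infty$ constant.

When the exponent varies, the weight is treated as a multiplier, and $A_p$ is replaced by the class $\calA_\pp$ of weights $w$ for which
\[ [w]_{\calA_\pp}=\sup_Q |Q|^{-1}\|w\chi_Q\|_{\pp}\|w^{-1}\chi_Q\|_{\cpp}<\infty. \]
(Our notation is explained in Section~\ref{sec:prelim}.) For constant $p$ this says that $w^p\in A_p$. For log-H\"older continuous exponents with $1<p_-\le p_+<\infty$, it characterizes the boundedness of the maximal operator~\cite{CDH,CFN}. Cruz-Uribe and Penrod~\cite[Theorem~1.1]{CP} proved a quantitative reverse H\"older inequality for these weights, stated in terms of norms, and used it to show that the scalar and matrix $\calA_\pp$ classes are open. It has since been applied to matrix-weighted norm inequalities by Nieraeth and Penrod~\cite{NP}, and extended to a larger class $\calA_{\pp,\infty}$ by Yang, Yuan and Zeng~\cite{YYZ}. We prove it in the following stronger form.

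\begin{theorem}\label{thm:main}
Suppose $\pp\in\Pp(\R^n)\cap LH(\R^n)$ and $p_+<\infty$. There are constants $c>0$ and $C\ge1$, depending only on $n$, $p_+$ and the log-H\"older constants $C_0$, $C_\infty$, with the following property. If $w\in\calA_\pp$ and
\[ 1\le r\le 1+\frac{c}{[w]_{\calA_\pp}^{p_+}}, \]
then for every cube $Q$,
\begin{equation}\label{eqn:RH}
|Q|^{-\frac{1}{rp_Q}}\|w\chi_Q\|_{r\pp}\le C\,|Q|^{-\frac1{p_Q}}\|w\chi_Q\|_{\pp}.
\end{equation}
\end{theorem}

\begin{remark}
In~\cite{CP}, inequality~\eqref{eqn:RH} is proved with constant $C^*[w]_{\calA_\pp}^\beta$ and exponent $r=1+\big(C_*[w]_{\calA_\pp}^{\gamma}\big)^{-1}$, where $C^*$ and $C_*$ do not depend on $w$ and
\[ \beta=\frac{C_\infty p_+}{p_-^2}(p_++1),\qquad \gamma=\Big(1+2\frac{C_\infty p_+}{p_\infty p_-}\Big)p_+. \]
Theorem~\ref{thm:main} contains this statement. Indeed, $\beta\ge0$, $\gamma\ge p_+$, and $2[w]_{\calA_\pp}\ge1$ by Lemma~\ref{lem:subset}, so it suffices to take $C^*=2^\beta C$ and $C_*=2^{\gamma-p_+}/c$.
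\end{remark}

\begin{remark}
The power $p_+$ cannot be lowered, even for a constant exponent $p$. For $0<\delta<1/2$, the standard example $w(x)=|x|^{-(n-\delta)/p}$ has $[w]_{\calA_p}^p\approx\delta^{-1}$, while $w^{rp}$ is locally integrable only if $r-1<\delta/(n-\delta)$.
\end{remark}

In a remark following their proof, Cruz-Uribe and Penrod conjectured that the constant should tend to $1$ as $r\to1$. This follows from Theorem~\ref{thm:main} by interpolation.

\begin{corollary}\label{cor:one}
In Theorem~\ref{thm:main}, the constant $C$ may be replaced by $\exp\big(C'(r-1)[w]_{\calA_\pp}^{p_+}\big)$, where $C'$ depends only on $n$, $p_+$, $C_0$ and $C_\infty$.
\end{corollary}

The proofs in~\cite{CP} and~\cite{YYZ} both rest on the fact that $w(\cdot)^{\pp}$ is an $A_\infty$ weight on all of $\R^n$. The map $w\mapsto w(\cdot)^\pp$ is not homogeneous, and so the estimates involve the norm of $w$ on a reference cube at the origin. In~\cite{CP}, each cube is compared with the reference cube in a weighted Diening condition with four cases. Two further cases are added to the basic $A_\infty$ estimate to handle large norms, and the passages between norms and modulars require repeated estimates of weighted tail integrals over annuli.

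We need none of these steps, because we use $w(\cdot)^\pp$ only on cubes of side length at most one, where we can normalize $w$ on the cube at hand. We cut a large cube into cells $R$ of about unit size and replace $w$ by the step function with values $\|w\chi_R\|_\pp^{p_\infty}$. By H\"ast\"o's local-to-global principle~\cite{Hasto}, the integral of this function over any union $F$ of cells is comparable to $\|w\chi_F\|_\pp^{p_\infty}$. The $\calA_\pp$ condition therefore becomes a classical $A_\infty$ condition for the step function. The decay of $\pp$ at infinity enters only through two lemmas in which no weight appears.

The lemmas we use are all known, and we claim only the way they are combined. Our estimate on small cubes is a local version of an argument of Cruz-Uribe, Fiorenza and Neugebauer~\cite[Lemmas~3.3 and~3.4]{CFN}, which is also used in~\cite{CP}. The local-to-global principle has been applied before to weighted maximal inequalities, by Diening and H\"ast\"o~\cite{DH} and by Nogayama and Sawano~\cite{NS}.

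\medskip

The paper has three further sections. Section~\ref{sec:prelim} contains what we need about variable Lebesgue spaces, and Section~\ref{sec:weights} contains two lemmas about weights. We prove every lemma, so that the whole argument can be read here. Theorem~\ref{thm:main} and Corollary~\ref{cor:one} are proved in Section~\ref{sec:proof}.

Cubes are half-open, with sides parallel to the axes. We write $\ell(Q)$ for the side length of $Q$, and $\calD(Q)$ for the family consisting of $Q$ and all the cubes obtained from it by repeated bisection. A weight is a locally integrable function that is positive almost everywhere, and $v(E)=\int_E v\,dx$. The notation $X\lesssim Y$ means that $X\le KY$ with $K$ depending only on $n$, $p_+$, $C_0$ and $C_\infty$. In particular, $K$ never depends on the weight, the cube, or $r$. If also $Y\lesssim X$, we write $X\approx Y$.

\section{Preliminaries}\label{sec:prelim}

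General references for this section are the books~\cite{CUF,DHHR}. The set $\Pp(\R^n)$ consists of the measurable functions $\pp:\R^n\to[1,\infty]$. We denote the essential infimum and supremum of $\pp$ on $E$ by $p_-(E)$ and $p_+(E)$, and omit $E$ when $E=\R^n$. The conjugate exponent $\cpp$ and the harmonic mean $p_Q$ are given by
\[ \frac1{p(x)}+\frac1{p'(x)}=1,\qquad \frac1{p_Q}=\dashint_Q\frac{dx}{p(x)}. \]
The modular and the norm of $L^\pp(\R^n)$ are
\[ \rho_\pp(f)=\int_{\{p<\infty\}}|f(x)|^{p(x)}\,dx+\|f\|_{L^\infty(\{p=\infty\})},\qquad
\|f\|_\pp=\inf\{\lambda>0:\rho_\pp(f/\lambda)\le1\}. \]

\begin{definition}
We write $\pp\in LH(\R^n)$ if there are constants $C_0$, $C_\infty$ and $p_\infty$ such that
\[ |p(x)-p(y)|\le\frac{C_0}{\log(1/|x-y|)}\quad\text{if }0<|x-y|<\tfrac12,\qquad
|p(x)-p_\infty|\le\frac{C_\infty}{\log(e+|x|)}\quad\text{for all }x. \]
\end{definition}

From now on $\pp$ is a fixed exponent as in Theorem~\ref{thm:main}. Note that $1\le p_\infty\le p_+$. Directly from the definition of the norm,
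\begin{equation}\label{eqn:basic}
\|f\|_\pp\le\max\{1,\rho_\pp(f)\}\qquad\text{and}\qquad \|f\|_{r\pp}^r=\big\||f|^r\big\|_\pp .
\end{equation}
Suppose that $f$ vanishes outside a cube $Q$ and $0<\|f\|_\pp<\infty$. Since $p_+<\infty$, dominated convergence gives $\rho_\pp(f/\|f\|_\pp)=1$. Thus $\rho_\pp(f)$ is the average of $\|f\|_\pp^{p(x)}$ against a probability measure on $Q$, and so
\begin{equation}\label{eqn:mod-norm}
\rho_\pp(f)=\|f\|_\pp^{s}\quad\text{for some } s\in[p_-(Q),p_+(Q)].
\end{equation}
This is also trivially true if $f=0$. Finally, we have H\"older's inequality
\begin{equation}\label{eqn:holder}
\int_{\R^n}|fg|\,dx\le2\|f\|_\pp\|g\|_\cpp .
\end{equation}
To see this, scale so that $\rho_\pp(f)\le1$ and $\rho_\cpp(g)\le1$, and integrate the bounds $|fg|\le|f|^{p(x)}+|g|^{p'(x)}$ on $\{p>1\}$ and $|fg|\le|f|$ on $\{p=1\}$.

We use log-H\"older continuity only through the next two lemmas. Part (a) of the first is due to Diening; for both parts see~\cite[Lemma~4.1.6, Corollary~4.5.9]{DHHR} and~\cite[Section~2]{CP}.

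\begin{lemma}\label{lem:cubes}
There is a constant $1\le C_D\lesssim 1$ such that for every cube $Q$:
\begin{enumerate}
\item[(a)] if $\ell(Q)\le1$, then $|Q|^{p_-(Q)-p_+(Q)}\le C_D$;
\item[(b)] if $\ell(Q)>1$, then $|Q|^{1/p_Q}\approx|Q|^{1/p_\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $d=\sqrt n\,\ell(Q)$ and $\delta=p_+(Q)-p_-(Q)$. Then $\delta\log(1/d)$ is at most $C_0$ if $d<1/2$, and at most $p_+$ otherwise. Hence $\delta\log(1/|Q|)=n\delta\log(1/d)+n\delta\log\sqrt n\lesssim1$.

(b) We have $|1/p(x)-1/p_\infty|\le C_\infty/\log(e+|x|)$. This is at most $C_\infty$ everywhere, and at most $2nC_\infty/\log|Q|$ outside the ball $\{|x|\le\ell(Q)^{1/2}\}$, whose measure is at most $2^n|Q|^{1/2}$. Averaging over $Q$ gives
\[ \Big|\frac1{p_Q}-\frac1{p_\infty}\Big|\log|Q|\le 2nC_\infty+2^nC_\infty|Q|^{-1/2}\log|Q|\lesssim1. \qedhere \]
\end{proof}

The second lemma is the special case of H\"ast\"o's principle that we need.

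\begin{lemma}\cite[Theorem~2.4]{Hasto}\label{lem:hasto}
Let $F$ be a finite disjoint union of cubes $R$ with $\frac12\le\ell(R)\le1$. If $f$ vanishes outside $F$ and each $\|f\chi_R\|_\pp$ is finite, then
\[ \|f\|_\pp^{p_\infty}\approx\sum_R\|f\chi_R\|_\pp^{p_\infty}. \]
\end{lemma}

\begin{proof}
Let $t_R=\|f\chi_R\|_\pp$, $S=\sum_Rt_R^{p_\infty}$, and $h_R=(e+\dist(0,R))^{-n-1}$. Then
\[ \sum_Rh_R\lesssim\int_{\R^n}(e+|x|)^{-n-1}\,dx\lesssim1. \]
By homogeneity it is enough to show that $S=1$ implies $\|f\|_\pp\lesssim1$, and that $\|f\|_\pp=1$ implies $S\lesssim1$. In both situations $t_R\le1$ for every $R$.

By~\eqref{eqn:mod-norm}, $\rho_\pp(f\chi_R)=t_R^{s_R}$, where $s_R\ge1$ and $|s_R-p_\infty|\log(1/h_R)\le(n+1)C_\infty$. If $h_R<t_R\le1$, it follows that $t_R^{s_R}\approx t_R^{p_\infty}$. If $t_R\le h_R$, both of these powers are at most $h_R$. Summing over $R$, we get
\[ \rho_\pp(f)\lesssim S+1\qquad\text{and}\qquad S\lesssim\rho_\pp(f)+1. \]
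The two implications now follow from~\eqref{eqn:basic} and~\eqref{eqn:mod-norm}.
\end{proof}

\section{Lemmas for Weights}\label{sec:weights}

The first lemma is the only consequence of the $\calA_\pp$ condition that we use.

\begin{lemma}\cite[Lemma~3.2]{CFN}\label{lem:subset}
Let $w\in\calA_\pp$ and $A=2[w]_{\calA_\pp}$. For every cube $Q$ and measurable set $E\subset Q$, we have $0<\|w\chi_Q\|_\pp<\infty$ and
\[ |E|\,\|w\chi_Q\|_\pp\le A\,|Q|\,\|w\chi_E\|_\pp. \]
In particular, $A\ge1$.
\end{lemma}

\begin{proof}
The two norms in the definition of $[w]_{\calA_\pp}$ are positive, so both are finite. By~\eqref{eqn:holder}, $|E|\le2\|w\chi_E\|_\pp\|w^{-1}\chi_Q\|_\cpp$. Multiply this by $\|w\chi_Q\|_\pp$. For the last claim take $E=Q$.
\end{proof}

The second lemma is the classical reverse H\"older inequality on a single cube. Its proof is the usual Calder\'on--Zygmund argument; compare~\cite{CF} and~\cite[Theorem~3.2]{CU}.

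\begin{lemma}\label{lem:classical}
Let $Q$ be a cube, $v$ a weight on $Q$, and $B\ge1$. Suppose that
\begin{equation}\label{eqn:half}
v(P)\le B\,v(E)\quad\text{whenever } P\in\calD(Q),\ E\subset P,\ |E|\ge\tfrac12|P|.
\end{equation}
Then
\[ \int_Qv^r\,dx\le2|Q|^{1-r}v(Q)^r\qquad\text{for }\ 1\le r\le1+\frac1{4(n+1)B}. \]
\end{lemma}

\begin{proof}
We may assume that $v(Q)=|Q|$ and $\epsilon=r-1>0$. Let $a=2^{n+1}$. For $k\ge0$, let $\Omega_k$ be the union of the cubes in $\calD(Q)$ on which the average of $v$ exceeds $a^k$, and let $P$ be a maximal such cube. Then $P\ne Q$, and comparison with its parent gives $v(P)\le2^na^k|P|$. Since $P\cap\Omega_{k+1}$ is a disjoint union of cubes on which the average exceeds $a^{k+1}$,
\[ |P\cap\Omega_{k+1}|\le a^{-k-1}v(P)\le\tfrac12|P|. \]
By~\eqref{eqn:half} with $E=P\setminus\Omega_{k+1}$, we have $v(P\cap\Omega_{k+1})\le(1-1/B)v(P)$. Summing over $P$ and iterating gives $v(\Omega_k)\le e^{-k/B}|Q|$.

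Let $\theta=1/((n+1)B)$, so that $\epsilon\le\theta/4$. Given $t\ge1$, choose $k$ with $a^k\le t<a^{k+1}$. By the Lebesgue differentiation theorem, $v\le a^k$ almost everywhere on $Q\setminus\Omega_k$. Since $k+1>(\log t)/(n+1)$, we get $v(\{v>t\})\le v(\Omega_k)\le e\,t^{-\theta}|Q|$. Therefore
\[ \int_Qv^{1+\epsilon}\,dx=\epsilon\int_0^\infty t^{\epsilon-1}v(\{v>t\})\,dt
\le\Big(1+\frac{e\epsilon}{\theta-\epsilon}\Big)|Q|\le2|Q|. \qedhere \]
\end{proof}

\section{Proof of the Reverse H\"older Inequality}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A=2[w]_{\calA_\pp}\ge1$. We will verify~\eqref{eqn:half} for two weights, both times with $B=K(2A)^{p_+}$, where $1\le K\lesssim1$ is a sufficiently large constant that does not depend on $r$. Fix $r$ with
\[ 1\le r\le1+\frac1{4(n+1)B}. \]
This is the range in the theorem, with $c^{-1}=4^{p_++1}(n+1)K$, and it forces $r\le2$. By~\eqref{eqn:basic}, it suffices to prove that
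\begin{equation}\label{eqn:goal}
\|w^r\chi_Q\|_\pp\lesssim|Q|^{\frac{1-r}{p_Q}}\|w\chi_Q\|_\pp^r.
\end{equation}

\medskip

First suppose that $\ell(Q)\le1$. By homogeneity we may assume that $\|w\chi_Q\|_\pp=1$. Let $v=w(\cdot)^\pp$, so that $v(Q)=1$. Take $P$ and $E$ as in~\eqref{eqn:half}, and let $t=\|w\chi_E\|_\pp$. Lemma~\ref{lem:subset}, applied to $E\subset P$ and then to $E\subset Q$, gives
\[ \|w\chi_P\|_\pp\le2At\qquad\text{and}\qquad |P|\le2|E|\le2At. \]
Since $t\le\|w\chi_P\|_\pp\le1$, it follows from~\eqref{eqn:mod-norm} that $v(P)\le\|w\chi_P\|_\pp^{p_-(P)}$ and $t^{p_+(P)}\le v(E)$. Hence, by Lemma~\ref{lem:cubes}(a),
\[ v(P)\le(2At)^{p_-(P)}\le|P|^{p_-(P)-p_+(P)}(2At)^{p_+(P)}\le C_D(2A)^{p_+}v(E). \]
So~\eqref{eqn:half} holds, and Lemma~\ref{lem:classical} gives $\int_Qv^r\,dx\le2|Q|^{1-r}$.

For $x\in Q$ we have $p(x)/p_Q-1\ge p_-(Q)-p_+(Q)$, and so $|Q|^{p(x)/p_Q}\le C_D|Q|$ by Lemma~\ref{lem:cubes}(a) again. Therefore
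\[ \rho_\pp\big(|Q|^{\frac{r-1}{p_Q}}w^r\chi_Q\big)\le(C_D|Q|)^{r-1}\int_Qv^r\,dx\le2C_D, \]
and~\eqref{eqn:goal} follows from~\eqref{eqn:basic}.

\medskip

Now suppose that $\ell(Q)>1$. Exactly one generation of $\calD(Q)$ consists of cubes $R$ with $\frac12<\ell(R)\le1$; call these cubes cells. Define the step function
\[ V=\sum_R\|w\chi_R\|_\pp^{p_\infty}\,\chi_R. \]
By Lemma~\ref{lem:hasto},
\begin{equation}\label{eqn:V}
V(F)\approx\|w\chi_F\|_\pp^{p_\infty}\quad\text{for every union $F$ of cells.}
\end{equation}

We check~\eqref{eqn:half} for $V$. If $P$ lies in a cell, then $V$ is constant on $P$ and $V(P)\le2V(E)$. Otherwise $P$ consists of an even number of cells. Let $F$ be the union of the half of them on which $V$ is smallest. Then $|F|=\frac12|P|\le|E|$, and so $V(F)\le V(E)$. By~\eqref{eqn:V} and Lemma~\ref{lem:subset},
\[ V(P)\lesssim\|w\chi_P\|_\pp^{p_\infty}\le(2A)^{p_\infty}\|w\chi_F\|_\pp^{p_\infty}\lesssim(2A)^{p_+}V(E). \]
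Thus Lemma~\ref{lem:classical} applies to $V$.

By the first case, $\|w^r\chi_R\|_\pp\lesssim\|w\chi_R\|_\pp^r$ for every cell $R$, since $|R|\approx1$. Using in turn Lemma~\ref{lem:hasto}, this estimate, Lemma~\ref{lem:classical} and~\eqref{eqn:V}, we get
\[ \|w^r\chi_Q\|_\pp^{p_\infty}\lesssim\sum_R\|w^r\chi_R\|_\pp^{p_\infty}
\lesssim\int_QV^r\,dx\le2|Q|^{1-r}V(Q)^r\lesssim|Q|^{1-r}\|w\chi_Q\|_\pp^{rp_\infty}. \]
Taking $p_\infty$-th roots and applying Lemma~\ref{lem:cubes}(b) gives~\eqref{eqn:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Let $r_0=1+c[w]_{\calA_\pp}^{-p_+}\le2$, and define $\theta\in[0,1]$ by $1/r=1-\theta+\theta/r_0$. Let $a=\|w\chi_Q\|_\pp$ and $b=\|w\chi_Q\|_{r_0\pp}$. Since $r(1-\theta)+r\theta/r_0=1$, the arithmetic-geometric mean inequality gives
\[ \Big(\frac{w(x)}{a^{1-\theta}b^\theta}\Big)^{rp(x)}\le r(1-\theta)\Big(\frac{w(x)}a\Big)^{p(x)}+\frac{r\theta}{r_0}\Big(\frac{w(x)}b\Big)^{r_0p(x)}. \]
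Integrating over $Q$ shows that $\|w\chi_Q\|_{r\pp}\le a^{1-\theta}b^\theta$. If we estimate $b$ by Theorem~\ref{thm:main}, we get~\eqref{eqn:RH} with constant $C^\theta$. Finally,
\[ \theta=\frac{r_0}{r}\cdot\frac{r-1}{r_0-1}\le\frac2c\,(r-1)[w]_{\calA_\pp}^{p_+}, \]
so we may take $C'=2c^{-1}\log C$.
\end{proof}

\end{document}
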